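# Subspace-transitive subgroups of classical groups: a short proof outside finitely many spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giudici, Glasby and Praeger listed the subgroups of a finite classical group that are transitive on a family of totally singular or nondegenerate subspaces. We give a short proof of their classification for all formed spaces outside an explicit finite set. For all but five families of subspaces, one large prime and a little geometry replace the tables of maximal factorisations. The excluded spaces, which contain the sporadic examples, are not treated, so we do not recover the theorem at full strength.

## 1. Introduction

Hering [H] determined the finite semilinear groups that are transitive on nonzero vectors, starting from the fact that their orders are divisible by large primitive prime divisors. For spaces with a form, Kantor and Liebler [KaL] settled several low dimensions, and Liebeck, Praeger and Saxl [LPS3, Chapter 4] settled several families of subspaces. Giudici, Glasby and Praeger [GGP, Theorem 1.1] then treated the remaining families of totally singular or nondegenerate subspaces. Their proof descends through the maximal factorisations of [LPS1], one overgroup at a time. The result also follows from the much larger classification of factorisations completed in [GLWX].

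We return to Hering's starting point. Let $V$ be an $n$-dimensional space over $F=\mathbb F_{q^u}$, where $q=p^f$, with a nondegenerate alternating, hermitian or quadratic form. Here $u=2$ in the hermitian case and $u=1$ otherwise. Table 1 lists the spaces considered and defines an integer $e$. As in [GGP], the types $\mathrm O_2^\pm$ and $\mathrm O_4^+$ are omitted.

A space in the first row of Table 1 is *small* if $q\le256$. Any other space is *small* if it has type $\mathrm O_8^+(16)$ or if

$$q^{ue}\in\{2^4,2^6,2^8,2^{10},2^{12},2^{18},2^{20},3^4,3^6,3^{18},5^6,17^6\}.\tag{1}$$

There are finitely many small spaces, and all have $n\le22$.

**Theorem 1.1.** *Suppose that $V$ is not small, and let $\mathcal U$ be one of the families in Subsection 2.1. If a group $H$ of semisimilarities is transitive on $\mathcal U$, then either $H$ contains the quasisimple classical group $\Omega$ of $V$, or $H$ is described by the result named in Table 1.*

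**Table 1.** Guide to the results.

| Type | Dimension | $e$ | Special families | Result |
|---|---|---|---|---|
| $\mathrm{Sp}_2,\mathrm U_2,\mathrm O_3$ | $2$ or $3$ | – | – | Theorem 3.1 |
| $\mathrm U$ | $n\ge3$ | largest odd integer $\le n$ | $\mathcal N_1$, for $n$ even | Theorem 4.1 |
| $\mathrm{Sp}$ | $n=2m\ge4$ | $n$ | $\mathcal Q^-$ | Theorem 5.1 |
| $\mathrm O^\circ$, $q$ even | $n=2m+1\ge5$ | $n-1$ | $\mathcal Q^-$ | Theorem 5.1 |
| $\mathrm O^-$ | $n=2m\ge4$ | $n$ | none | Theorem 6.1 |
| $\mathrm O^\circ$, $q$ odd | $n=2m+1\ge5$ | $n-1$ | $\mathcal N_1^-$ | Theorem 7.1 |
| $\mathrm O^+$ | $n=2m\ge6$ | $n-2$ | $\mathcal N_1$, $\mathcal N_2^-$ | Theorem 8.1 |

As in [GGP], the conclusions are necessary conditions on $H$. This paper falls short of a complete, simpler proof in two ways.

* **The small spaces are not covered.** Most of the machine computation in [GGP] concerns them, so part of our saving comes from omitting them.
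* **The five special families still rest on the maximal factorisations.** Three of them ($\mathcal Q^-$, and $\mathcal N_1$ in types $\mathrm U_{2m}$ and $\mathrm O^+$) were classified in [LPS3]. The theorem in [GGP] takes over those lists, with corrections in its Remark 1.2. We do the same and never use them. For the other two we quote the maximal overgroups and give a short descent.

For every other family the method is as follows. A certain cyclic Sylow subgroup acts semiregularly on $\mathcal U$, so $H$ contains a conjugate of it. One application of the theorem of Guralnick, Penttila, Praeger and Saxl [GPPS], in the short form of Guralnick and Malle [GM], then identifies a normal subgroup of an irreducible $H$. A rank 3 argument reduces most families to the singular points, and a count of traces produces the recurring condition $q\in\{2,4\}$. There is no recursion through overgroups, and we never need subspace stabilisers to be maximal. The classification of finite simple groups enters through [GPPS].

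The tools are not new. The closest uses of [GPPS] in polar spaces are by Bamberg and Penttila [BP] and by Feng, Li and Tao [FLT]. Playing two primitive prime divisors against each other is an idea of Niemeyer and Praeger [NP]. Lemma 2.1 is a known inclusion of permutation characters; see [FGM] and [GS, Section 5]. Trace arguments for extension field subgroups appear in [LPS1, Chapter 3]. Our contribution is to combine these into a short proof.

Section 2 contains the general arguments, and Sections 3–8 apply them to each type in turn.

**Remark 1.2.** Three statements in the arXiv version of [GGP] need correction.

(a) The condition $q=3^f$ in Theorem 7.1(e) should be deleted, as the proof given there shows.

(b) Theorem 6.2(c) asserts, for $q=4$, that $H$ has the same projective image as $\Gamma\mathrm U_m(4)$. However, the four elements of $\mathbb F_{16}$ with trace $1$ over $\mathbb F_4$ are Galois conjugate. By Witt's lemma, $\mathrm{SU}_m(4).4$ is therefore transitive on hyperbolic lines, and its image has index $5$.

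(c) Theorem 8.4(f) omits the group $2^6{:}\mathrm{Alt}_7$ fixing a maximal totally singular subspace $A$ of $\mathrm O_8^+(2)$. The subgroup $2^6$ is transitive on the $32$ elliptic lines above each line of $V/A$, and $\mathrm{Alt}_7$ is transitive on the $35$ lines of $V/A$.

## 2. Notation and general arguments

### 2.1. Groups and families of subspaces

Write $\Gamma$, $I$ and $Z$ for the groups of semisimilarities, isometries and scalars. A bar denotes reduction modulo $Z$. Replacing $H$ by $HZ$ changes neither its orbits nor its soluble residual $H^{(\infty)}$, so we assume that $Z\le H$.

Points and lines are subspaces of dimension $1$ and $2$. We say *singular* for isotropic in all types. A *generator* is a maximal totally singular subspace. The families are these.

* $\mathcal P_k$ is the set of totally singular $k$-subspaces. In type $\mathrm O^+_{2m}$, the generators form two families $\mathcal P_m^\pm$. Their union is treated in Remark 8.2.
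* $\mathcal N_k$ is an isometry class of nondegenerate $k$-subspaces $U$ with $k\le n/2$. In orthogonal spaces with $q$ even, $\mathcal N_1$ is the set of nonsingular points other than the radical. A sign records the type of $U$ if $k$ is even, and the type of $U^\perp$ if $k$ and $n$ are odd.
* In a symplectic space with $q$ even, $\mathcal Q^\pm$ is the set of quadratic forms of type $\pm$ polarising to the given form.

For the sizes of these families see [BG, Chapter 4].

If $V$ has type $\mathrm O_{2m+1}$ with $q$ even, then $\Gamma$ acts faithfully on the symplectic space $V/V^\perp$. The families $\mathcal P_k$, $\mathcal N_1$ and $\mathcal N_k^\pm$ of $V$ map onto the families $\mathcal P_k$, $\mathcal P_1$ and $\mathcal N_k$ of $V/V^\perp$. The nondegenerate hyperplanes correspond to $\mathcal Q^\pm$. Thus Section 5 covers these spaces when $m\ge2$.

### 2.2. Two elementary lemmas

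**Lemma 2.1.** *Let $\mathcal U$ be a family of subspaces other than generators. Suppose that $U$ and $U^\perp$ both contain singular points, for $U\in\mathcal U$. If $H$ is transitive on $\mathcal U$, then it is transitive on $\mathcal P_1$.*

*Proof.* There are singular points $y\le U$ and $x\le U^\perp$ with $x\not\le U$. So the Witt index is at least $2$, and $I$ has rank $3$ on $\mathcal P_1$. Hence $\mathbb C^{\mathcal P_1}$ is the sum of three non-isomorphic irreducible $I$-modules, one of which consists of the constants. The matrix $M$ of the perpendicularity relation acts as a scalar on each.

Let $\chi$ be the characteristic function of the set of singular points of $U$. Suppose that $\chi$ has zero component in one of the nontrivial summands. Then $M\chi$ is a linear combination of $\chi$ and $1$, so all singular points outside $U$ are perpendicular to equally many singular points of $U$. Now $x$ is perpendicular to all of them. But the singular points not perpendicular to $y$ span $V$, so one of those lies outside $U$, a contradiction.

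Thus the $I$-images of $\chi$ span $\mathbb C^{\mathcal P_1}$, which is therefore a quotient of the $H$-module $\mathbb C^{\mathcal U}$. Comparing fixed spaces completes the proof. ∎

**Lemma 2.2.** *Let $K$ be an extension of $\mathbb F_q$ of degree $b\ge2$. If $\operatorname{Aut}K$ is transitive on the elements with trace $1$ over $\mathbb F_q$, then $b=2$ and $q\in\{2,4\}$.*

*Proof.* The number $q^{b-1}$ of such elements must divide $bf$. ∎

### 2.3. A large prime

For the rest of this section, $V$ is not small and is not in the first row of Table 1. Thus $e>n/2$. Let $r_j$ denote a primitive prime divisor of $p^{jf}-1$. By Zsigmondy's theorem it exists if $jf\ge3$ and $p^{jf}\ne2^6$, and it satisfies $r_j\equiv1\pmod{jf}$.

Put $E=uef$. Since (1) fails, $p^E-1$ has a primitive prime divisor $r$ whose full power in $p^E-1$ exceeds $2E+1$; see [GLNP, Theorem 2]. Let $R$ be a Sylow $r$-subgroup of $\Gamma$. It is cyclic, it lies in $\Omega$, and $|R|>2E+1$.

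Each nonidentity element of $R$ acts irreducibly, even over $\mathbb F_p$, on the nondegenerate $e$-subspace $[V,R]$. It acts trivially on $C=[V,R]^\perp$. The space $C$ is a member of $\mathcal N_1$ in type $\mathrm U_{2m}$, of $\mathcal N_1^-$ in type $\mathrm O^\circ$, and of $\mathcal N_2^-$ in type $\mathrm O^+$. Otherwise $C=0$. So the special families in Table 1 are exactly $\mathcal Q^-$ and those with a member inside $C$.

**Lemma 2.3.** *Suppose that $H$ is transitive on a non-special family $\mathcal U$. Then we may take $R\le H$. If $H$ is reducible, then $\mathcal U$ consists of generators, $H$ fixes a nonzero subspace $X\le C$, and $H$ is transitive on the generators of $X^\perp$.*

*Proof.* A subspace fixed by a nonidentity element of $R$ lies in $C$ or contains $C^\perp$. The latter is impossible in dimension at most $n/2$. Also $r\nmid|\mathrm O_n^+(q)|$ in the symplectic case. Hence $R$ is semiregular on $\mathcal U$, so $|R|$ divides $|H|$.

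If $H$ fixes a proper nonzero subspace, then that subspace or its perpendicular space is a nonzero subspace $X$ of $C$. Now $X^\perp$ contains $C^\perp$. So it contains singular points, nonsingular points of each class and, in the orthogonal case, elliptic lines. It does not contain all members of any of these families. By Lemma 2.1, $\mathcal U$ therefore consists of generators. Finally, $U\mapsto U\cap X^\perp$ maps $\mathcal U$ onto the set of generators of $X^\perp$. ∎

The space $X^\perp$ has the same value of $e$ as $V$, and is not small.

Our main input is the Main Theorem of [GPPS], in the form given in [GM, Theorem 2.2].

**Theorem 2.4.** *Let $K$ be a finite field of order $t$ and characteristic $p$. Let $d\ge3$, and let $r$ be a prime modulo which $t$ has order $j$, where $d/2<j\le d$. Suppose that $G\le\mathrm{GL}_d(K)$ is irreducible and contains an element of order $r>2j+1$, or of order $r^2$. Then one of the following holds:*

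(a) *$G$ contains a group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ of the space $K^d$;*

(b) *$G$ preserves an extension field structure, or normalises $\mathrm{GL}_d(K_1)$ for a proper subfield $K_1$;*

(c) *$G$ has an absolutely irreducible normal subgroup which, up to its centre, appears below.*

| $(d,j)$ | Subgroup |
|---|---|
| $(4,4)$ | $\mathrm{Sz}(t)$ |
| $(6,6)$ | $\mathrm G_2(t)$, $p=2$ |
| $(7,6)$ | $\mathrm G_2(t)$, $p$ odd; $\;{}^2\mathrm G_2(t)$ or $\mathrm{PSU}_3(t)$, $p=3$ |
| $(8,6)$ | $\mathrm{Spin}_7(t)$, $\mathrm{PSU}_3(t)$ or $\mathrm{SL}_2(t^3)$ |
| $(9,6)$ | $\mathrm{SL}_3(t^2)$ |

Let $(\,,)$ be the sesquilinear form of $V$. Write $Q$ for the quadratic form in the orthogonal case, and put $Q(v)=(v,v)$ in the unitary case.

**Proposition 2.5.** *Suppose that $H$ is irreducible and contains $R$. Let $L$ be the normal closure of $R$ in $H$. Then $K=\operatorname{End}_{\mathbb F_pL}(V)$ is a field normalised by $H$, and $b=[K:F]$ divides both $n$ and $e$. Put $d=n/b$.*

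(a) *There is an automorphism $\sigma$ of $K$ with $\sigma^2=1$, and a $\sigma$-sesquilinear form $\beta$ with $(x,y)=\operatorname{Tr}_{K/F}\beta(x,y)$. Let $K_0$ be the fixed field of $\sigma$. In the unitary and orthogonal cases, $Q=\operatorname{Tr}_{K_0/\mathbb F_q}\circ\,\kappa$, where $\kappa$ is a quadratic form over $K$ if $\sigma=1$, and $\kappa(v)=\beta(v,v)$ otherwise. The elements of $H$ are semisimilarities of $\beta$ and $\kappa$ with multipliers in $\mathbb F_q$.*

(b) *The integer $e/b$ is even if $\sigma=1$, and odd otherwise.*

(c) *One of the following holds:*

* *$d=1$;*
* *$L$ is the quasisimple classical group of $\beta$ (of $\kappa$, in the orthogonal case);*
* *$V$ is symplectic, $q$ is even, and $L$ is $\Omega_d^-(K)$, $\mathrm G_2(K)$ or $\mathrm{Sz}(K)$;*
* *$V$ is orthogonal, and $L$ is in row $(7,6)$ or $(8,6)$ of Theorem 2.4.*

*If $d=2$, then $V$ is symplectic and $L=\mathrm{Sp}_2(K)$.*

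*Proof.* Since $Z\le H$, the group $H$ is irreducible over $\mathbb F_p$. By Clifford's theorem, $V$ is a direct sum of irreducible $\mathbb F_pL$-modules of equal dimension. One of them contains $[V,R]$, and $e>n/2$, so $L$ is irreducible. Thus $K$ is a field. It contains $F$ and preserves $[V,R]$, so $b$ divides $n$ and $e$.

(a) As $L\le I$, taking adjoints induces an automorphism $\sigma$ of $K$. Define $\beta$ by $(\lambda x,y)=\operatorname{Tr}_{K/F}(\lambda\beta(x,y))$ for all $\lambda\in K$. The existence of $\kappa$ needs comment only for a quadratic form with $p=2$. We use the fact that an $L$-invariant additive function on $V$ is zero.

If $\sigma\ne1$, apply this to $Q(v)-\operatorname{Tr}_{K_0/F}\beta(v,v)$. If $\sigma=1$, apply it to $\beta(v,v)$. Then $\lambda\mapsto Q(\lambda v)$ is additive, so it equals $\operatorname{Tr}_{K/F}(\lambda^2\kappa(v))$ for a unique $\kappa(v)$. This defines a quadratic form polarising to $\beta$. The uniqueness of $\beta$ and $\kappa$ gives the assertion about $H$.

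(b) The group $R$ acts irreducibly on a nondegenerate $K$-subspace of dimension $e/b$. By the order formulas for isometry groups, this dimension is even for a bilinear form and odd for a hermitian or skew-hermitian form.

(c) Let $d\ge2$. For a proper subfield $K_1$ we have $|K_1|^d\le|V|^{1/2}<p^E$. Hence $r\nmid|K^\times|\,|\mathrm{GL}_d(K_1)|$, which excludes the subfield case.

Suppose that $L$ normalises a field $K'$ properly containing $K$. Since $[K':K]\le n<|R|$, some nonidentity element of $R$ is $K'$-linear. So $[K':K]$ divides $e$ and is prime to $r$. As $L$ is generated by $r$-elements, it centralises $K'$, contrary to the definition of $K$.

If $d=2$, Dickson's list of subgroups gives $L=\mathrm{SL}_2(K)$, since $|R|>9$. This group is transitive on nonzero vectors, so $V$ is symplectic.

If $d\ge3$, apply Theorem 2.4 with $j=e/b\ge d-2$, and keep the groups that preserve $\beta$ and $\kappa$. Recall that for $p=2$, the only group strictly between $\Omega_d^-(K)$ and $\mathrm{Sp}_d(K)$ is $\mathrm O_d^-(K)$. Each remaining group has index prime to $r$ in its normaliser in $\mathrm{GL}_d(K)$, so it equals $L$. ∎

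When $b=1$ we have $\overline H\le\operatorname{Aut}L$. The next lemma restricts the case $b>1$.

**Lemma 2.6.** *Use the hypotheses and notation of Proposition 2.5.*

(a) *If $d=1$, then $|\mathcal P_1|\nmid|\overline H|$, unless $V$ has type $\mathrm O_4^-$. In that case $|\overline H|$ divides $4f(q^2+1)$.*

(b) *Let $V$ be unitary or orthogonal, with $K_0\ne\mathbb F_q$. If $H$ is transitive on $\mathcal P_1$, then $d=1$. If $H$ is transitive on a class $\mathcal N_1$, then $[K_0:\mathbb F_q]=2$ and $q\in\{2,4\}$.*

(c) *Let $V$ be orthogonal, with $b=2$ and $\sigma\ne1$. If $H$ is transitive on $\mathcal N_2^+$, then $q\in\{2,4\}$.*

(d) *Suppose that $2(e-2)>n$, and put $s=r_{u(e-2)}$. If $s$ divides $|H|$, then $b=1$. When $e=n\ge5$, the prime $s$ divides the size of every family of subspaces other than points and hyperbolic lines.*

*Proof.* (a) Here $e=n$, $\sigma\ne1$, and $|K|=q^{2j}$ with $2j=un$. Each $\lambda\in H\cap K$ satisfies $\lambda\lambda^\sigma\in\mathbb F_q$. So $|\overline H|$ divides $2jfc$, where
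$$c=(q^j+1)(q-1)/(q^u-1).$$
Also $|\mathcal P_1|=c(q^i-1)/(q-1)$, where $i=j$ in the symplectic case and $i=j-1$ otherwise. For $i\ge2$, the number $(q^i-1)/(q-1)$ divides $2jf$ only if $i=2$ and $(j,q)$ is $(2,3)$, $(3,2)$, $(3,5)$ or $(3,8)$. These spaces are small. The case $i=1$ is type $\mathrm O_4^-$.

(b) The form $\kappa$ takes every nonzero value in $K_0$, including values of trace zero. If $d\ge2$, it also vanishes on some nonzero vector. The singular points then split into two nonempty $H$-invariant sets, according to whether $\kappa$ vanishes.

For a nonsingular point $\langle v\rangle$, the ratio $\kappa(v)/Q(v)$ depends only on the point. On each class it takes every value of trace $1$, and $H$ changes it only by field automorphisms. Apply Lemma 2.2.

(c) A hyperbolic line has exactly two singular points $\langle x\rangle$ and $\langle y\rangle$. It determines $\beta(x,y)/(x,y)$ up to $\sigma$, and every value of trace $1$ occurs. Apply Lemma 2.2.

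(d) The prime $s$ exists, since otherwise $q^{ue}$ is $2^8$ or $2^{10}$. We have $e\ge5$ and $s\equiv1\pmod{u(e-2)f}$, so $s\nmid uef$. Hence an element $y\in H$ of order $s$ is a $K$-linear isometry. It acts irreducibly on $[V,y]$, which has $F$-dimension $e-2$. So $b$ divides both $e$ and $e-2$. If $b=2$, the parity argument in Proposition 2.5(b) applies to both $e/2$ and $e/2-1$, which is impossible.

If $e=n\ge5$, then $I$ has an element of order $s$ that is trivial on a hyperbolic line and irreducible on its perpendicular space. Every subspace of dimension at most $n/2$ fixed by this element lies in that line. The last assertion follows. ∎

### 2.4. Two special families

The following is read from [LPS1, Theorem A] and [LPS2]. The correction in [GGS] concerning $\mathrm O_8^+(q)$ affects only small spaces. We use this result for no other family.

**Theorem 2.7.** *Suppose that $V$ is not small, $\Omega\not\le H$, and $H$ is transitive on $\mathcal U$.*

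(a) *Let $V$ have type $\mathrm O_{2m+1}$ with $q$ odd and $m\ge2$, and let $\mathcal U=\mathcal N_1^-$. Then $H$ fixes a generator, or normalises an absolutely irreducible subgroup $\mathrm G_2(q)$ $(m=3)$, $\mathrm{PSp}_6(q)$ $(m=6,\ p=3)$ or $\mathrm F_4(q)$ $(m=12,\ p=3)$.*

(b) *Let $V$ have type $\mathrm O_{2m}^+$ with $m\ge3$, and let $\mathcal U=\mathcal N_2^-$. Then $H$ fixes a generator or a pair of complementary generators, or $m=4$ and $H$ normalises an irreducible subgroup $\mathrm{Spin}_7(q)$.*

**From now on, $V$ is not small, $H$ is transitive on $\mathcal U$, and $\Omega\not\le H$.** In Sections 4–8, when $\mathcal U$ is not special we take $R\le H$. If $H$ is also irreducible, we use the notation of Proposition 2.5.

## 3. Groups related to $\mathrm{PSL}_2(q)$

In the first row of Table 1, $\mathcal P_1$ is a projective line on which $\Gamma$ induces $\mathrm{P\Gamma L}_2(q)$. Let $G$ be the group induced by $H$.

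**Theorem 3.1.** *Let $V$ have type $\mathrm{Sp}_2$, $\mathrm U_2$ or $\mathrm O_3$. Then either*

(a) *$\mathcal U=\mathcal P_1$ and $G$ normalises a cyclic subgroup of order $q+1$ of $\mathrm{PGL}_2(q)$; or*

(b) *$\mathcal U$ is $\mathcal N_1^-$, $\mathcal Q^-$ or the unitary family $\mathcal N_1$, and $H$ fixes a singular point.*

*Proof.* By Dickson's list [BHRD, Tables 8.1 and 8.2], either $|G|\le120$, or $G$ stabilises a point, a pair of points, a conjugate pair of points over $\mathbb F_{q^2}$, or a proper subline. Since $q>256$, transitivity on $\mathcal P_1$ leaves only the conjugate pair, giving (a).

The families $\mathcal N_1^+$ and $\mathcal Q^+$ correspond to pairs of points. The families in (b) map onto the set of conjugate pairs. For $q$ even, the family $\mathcal N_1$ of $\mathrm O_3$ has size $q^2-1$ and maps onto $\mathcal P_1$. In all these cases $|G|\ge q(q-1)/2$. For $q>256$ this forces $G$ to fix a point. Then $G$ is intransitive on points and on pairs of points, so (b) holds. ∎

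## 4. Unitary groups

**Theorem 4.1.** *Let $V$ be unitary with $n\ge3$. Then $n=2m$, and either*

(a) *$\mathcal U=\mathcal P_m$ and $\mathrm{SU}_{2m-1}(q)\trianglelefteq H$; or*

(b) *$\mathcal U=\mathcal N_1$, the case classified in* [LPS3, Lemma 4.3].

*Proof.* Assume that $\mathcal U$ is not special, and suppose first that $H$ is irreducible. As $L\ne\Omega$, we have $b>1$. Since $b$ divides $n$ and $e$, we have $e=n$, the integer $b$ is odd, and $K_0=\mathbb F_{q^b}$. By Lemma 2.6(a,b), $H$ is intransitive on $\mathcal P_1$ and on $\mathcal N_1$. Lemma 2.1 excludes $\mathcal N_2$, and Lemma 2.6(d) excludes all other families.

So $H$ is reducible. By Lemma 2.3, $n=2m$, $\mathcal U=\mathcal P_m$, and $H$ is transitive on the generators of $C^\perp$. This space has odd dimension, so by the first paragraph $H$ induces at least $\mathrm{SU}_{2m-1}(q)$ on it. As $H^{(\infty)}$ is trivial on $C$, part (a) holds. ∎

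## 5. Symplectic groups

**Theorem 5.1.** *Let $V$ be symplectic with $n=2m\ge4$. Then $\mathcal U=\mathcal Q^-$, the case classified in* [LPS3, Lemma 4.6], *or $H$ has a normal subgroup $L$ as follows, where $n=bd$:*

(a) *$\mathcal U=\mathcal P_1$, and $L=\mathrm{Sp}_d(q^b)$, or $L=\mathrm G_2(q^b)$ with $d=6$ and $q$ even;*

(b) *$\mathcal U=\mathcal N_2$, and $L$ is as in* (a), *with $b=1$, or with $b=2$ and $q\in\{2,4\}$;*

(c) *$\mathcal U=\mathcal P_m$, $q$ is even, and $L=\Omega_n^-(q)$;*

(d) *$\mathcal U=\mathcal Q^+$, and $L$ is as in* (a), *or is $\mathrm{Sz}(q^b)$ with $d=4$, or is $\Omega_d^-(q^b)$ with $q^b\le4$, or is $\mathrm{SU}_d(q^{b/2})$ with $d$ odd and $q^{b/2}\le4$.*

*Proof.* Let $\mathcal U\ne\mathcal Q^-$. Since $C=0$, the group $H$ is irreducible.

*Case $\mathcal U=\mathcal P_1$.* By Lemma 2.6(a), $d>1$. If $L$ is $\mathrm{SU}_d(K_0)$, $\Omega_d^-(K)$ or $\mathrm{Sz}(K)$, then $H$ preserves the associated hermitian variety, quadric or ovoid, and so is intransitive. This leaves (a).

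*Case $\mathcal U=\mathcal N_2$.* By Lemma 2.1, $L$ is as in (a), so $\beta$ is alternating. The ratio $\beta(x,y)/(x,y)$ depends only on the line $\langle x,y\rangle\in\mathcal N_2$, and it takes every value of trace $1$. Lemma 2.2 gives (b).

*Case $\mathcal U=\mathcal Q^+$.* Suppose that $L$ is not $\mathrm{Sp}_d(K)$, $\mathrm G_2(K)$ or $\mathrm{Sz}(K)$. Then $L$ preserves a quadratic form $Q$ polarising to $(\,,)$. This form is unique because $L$ is irreducible, and it has minus type because $R\le L$. So Proposition 2.5 applies to $(V,Q)$ and provides $\kappa$.

The forms polarising to $(\,,)$ are $Q+(v,\cdot)^2$ for $v\in V$. Such a form has plus type exactly when $\operatorname{Tr}_{K_0/\mathbb F_2}\kappa(v)=1$. Since every scalar is a square, $H=ZH_1$, where $H_1$ is the subgroup with multiplier $1$. The group $H_1$ permutes the forms as it permutes the vectors $v$, and it changes $\kappa(v)$ only by field automorphisms. By Lemma 2.2, $|K_0|\le4$. If $d=1$, then $V$ is small. Otherwise (d) holds.

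*The remaining families.* If $n\ge6$, then Lemma 2.6(d) shows that $r_{n-2}$ divides $|\overline H|$ and that $b=1$. As $r_4\nmid|\operatorname{Aut}\mathrm G_2(q)|$, we get $L=\Omega_n^-(q)$. Then $H$ is intransitive on $\mathcal P_1$, so $\mathcal U=\mathcal P_m$ by Lemma 2.1.

If $n=4$, then $\mathcal U=\mathcal P_2$, of size $(q+1)(q^2+1)=|\mathcal P_1|$. Lemma 2.6(a) excludes $d=1$. If $d=2$, the one-dimensional $K$-subspaces form a proper invariant subset of $\mathcal P_2$. Finally $q+1\nmid|\operatorname{Aut}\mathrm{Sz}(q)|$. So (c) holds. ∎

## 6. Even-dimensional orthogonal groups of minus type

**Theorem 6.1.** *Let $V$ have type $\mathrm O_{2m}^-$ with $m\ge2$. Then one of the following holds:*

(a) *$m=2$, $\mathcal U=\mathcal P_1$, and $H$ normalises $\Omega_2^-(q^2)$;*

(b) *$m$ is odd, $\mathrm{SU}_m(q)\trianglelefteq H$, and $\mathcal U$ is $\mathcal P_1$ or $\mathcal N_1$, or is $\mathcal N_2^+$ with $q\in\{2,4\}$;*

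(c) *$\mathcal U=\mathcal N_1$, $q\in\{2,4\}$, and $H$ has a normal subgroup $\Omega_m^-(q^2)$ ($m$ even) or $\mathrm{SU}_{m/2}(q^2)$ ($m/2$ odd).*

*Proof.* Again $H$ is irreducible. Since $e=n$ and $L\ne\Omega$, Proposition 2.5(c) gives $b>1$.

Let $m=2$. Then $d=1$, so $H$ normalises $\Omega_2^-(q^2)$. If $\mathcal U=\mathcal N_1$, then $q\in\{2,4\}$ by Lemma 2.6(b). If $\mathcal U=\mathcal N_2^\pm$, then $q^2(q^2+1)/2$ divides $4f(q^2+1)$, and again $q\in\{2,4\}$. These spaces are small, so (a) holds.

Let $m\ge3$. By Lemma 2.6(d), $\mathcal U$ is $\mathcal P_1$, $\mathcal N_2^+$ or $\mathcal N_1$. In the first two cases $H$ is transitive on $\mathcal P_1$, by Lemma 2.1. Then $K_0=\mathbb F_q$ by Lemma 2.6(a,b), so $L=\mathrm{SU}_m(q)$ with $m$ odd. Lemma 2.6(c) completes (b) for these families.

If $\mathcal U=\mathcal N_1$, then by Lemma 2.6(b) either $K_0=\mathbb F_q$, or $K_0=\mathbb F_{q^2}$ and $q\in\{2,4\}$. Proposition 2.5 gives (b) or (c). ∎

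## 7. Odd-dimensional orthogonal groups

**Theorem 7.1.** *Let $V$ have type $\mathrm O_{2m+1}$ with $q$ odd and $m\ge2$. Then one of the following holds:*

(a) *$\mathcal U=\mathcal P_m$ and $\Omega_{2m}^-(q)\trianglelefteq H$;*

(b) *$m=3$, $\mathrm G_2(q)\trianglelefteq H$, and $\mathcal U$ is $\mathcal P_1$, $\mathcal N_1^\pm$ or $\mathcal N_2^\pm$;*

(c) *$m=p=3$, $\mathcal U=\mathcal N_1^+$, and $H$ has a normal subgroup $\mathrm{SU}_3(q)$ or ${}^2\mathrm G_2(q)$;*

(d) *$\mathcal U=\mathcal N_1^-$, and either $H$ fixes a generator and is transitive on its hyperplanes, or $p=3$ and $H$ has a normal subgroup $\mathrm{SL}_3(q)$ $(m=3)$, $\mathrm{PSp}_6(q)$ $(m=6)$ or $\mathrm F_4(q)$ $(m=12)$.*

*Proof. Case $\mathcal U$ not special, $H$ reducible.* By Lemma 2.3, $\mathcal U=\mathcal P_m$ and $H$ is transitive on the generators of $C^\perp$, which has minus type. By Theorem 6.1, either (a) holds, or $m=2$ and $H$ normalises $\Omega_2^-(q^2)$.

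In the latter case, each element of $\overline H$ has a unique representative fixing a given nonzero vector of $C$. The linear representatives are isometries, so $|\overline H|$ divides $4f(q^2+1)$. As $|\mathcal P_2|=(q+1)(q^2+1)$, we get $q=3$, and $V$ is small.

*Case $\mathcal U$ not special, $H$ irreducible.* Here $b=1$. So $n=7$, and $L$ is $\mathrm G_2(q)$, or $p=3$ and $L$ is ${}^2\mathrm G_2(q)$ or $\mathrm{SU}_3(q)$. The prime $r_4$ divides the sizes of $\mathcal P_2$, $\mathcal P_3$ and $\mathcal N_3^+$, but not $|\operatorname{Aut}L|$. The prime $r_3$ divides the sizes of $\mathcal P_1$, $\mathcal N_2^\pm$ and $\mathcal N_3^-$, and for these families it forces $L=\mathrm G_2(q)$.

It remains to exclude $\mathcal N_3^-$, which has size $q^6(q^6-1)/2$. A subgroup $\mathrm{SL}_3(q)$ of $\mathrm G_2(q)$ acts on a hyperbolic $6$-subspace as on $A\oplus A^*$, where $A$ is its natural module. Its subgroup $\Omega_3(q)$ preserves a symmetric isomorphism $\theta:A\to A^*$, and so fixes the graph of $c\theta$ for each $c\in F^\times$. These graphs are nondegenerate $3$-subspaces of both discriminants. So some member of $\mathcal N_3^-$ has a stabiliser of order divisible by $q$. The length of its orbit has $p$-part at most $q^5f<q^6$, a contradiction.

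*Case $\mathcal U=\mathcal N_1^-$.* We apply Theorem 2.7(a); the descent is essentially that of [GGP]. If $H$ fixes a generator $A$, then $U\mapsto U^\perp\cap A$ maps $\mathcal U$ onto the set of hyperplanes of $A$, giving (d).

Otherwise $H$ normalises one of the three listed groups $S$. If $S\le H$ we are done, so suppose not. Then the almost simple group $\overline HS$ is the product of $\overline H$ and a stabiliser, and neither factor contains $S$. Note that $q^m(q^m-1)/2$ divides $|\overline H|$.

By [HLS], there is no such factorisation when $S=\mathrm F_4(q)$ with $q$ odd. When $S=\mathrm G_2(q)$ with $q>3$ odd, there is one only if $p=3$, and then each factor has socle $\mathrm{SL}_3(q)$, $\mathrm{SU}_3(q)$ or ${}^2\mathrm G_2(q)$. Since $r_3$ divides $|H|$, we get $\mathrm{SL}_3(q)\trianglelefteq H$.

Finally, by [BHRD, Tables 8.28 and 8.29], a proper subgroup of $\mathrm{PSp}_6(3^f)$ whose order is divisible by $r_6$ has Sylow $3$-subgroups of order at most $3q^3$. This excludes $S=\mathrm{PSp}_6(q)$, since $3fq^3<q^6$. ∎

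## 8. Even-dimensional orthogonal groups of plus type

Below, $\mathrm{Spin}_7(q)$ acts irreducibly on an $8$-dimensional space.

**Theorem 8.1.** *Let $V$ have type $\mathrm O_{2m}^+$ with $m\ge3$. Then one of the following holds:*

(a) *$\mathcal U=\mathcal P_m^\pm$, and either $H$ has a reducible normal subgroup $\Omega_{2m-1}(q)$ or $\Omega_{2m-2}^-(q)$, or $m=3$ and $H$ normalises a subgroup $\Omega_2^-(q^2)$ of $\Omega_4^-(q)$;*

(b) *$m$ is even, $\mathrm{SU}_m(q)\trianglelefteq H$, and $\mathcal U$ is $\mathcal P_1$, or $\mathcal N_2^+$ with $q\in\{2,4\}$, or $\mathcal P_4^\pm$ with $m=4$;*

(c) *$m=4$, $\mathrm{Spin}_7(q)\trianglelefteq H$, and $\mathcal U$ is $\mathcal P_1$, $\mathcal P_4^\pm$, $\mathcal N_2^\pm$ or, for $q$ odd, $\mathcal N_3$;*

(d) *$\mathcal U=\mathcal N_2^-$, and either $q\in\{2,4\}$ and $\mathrm{SL}_m(q)\trianglelefteq H$, or $H$ fixes a generator and induces at least $\mathrm{SL}_m(q)$ on it, with $q^3{:}\mathrm{SL}_3(q)\trianglelefteq H$ if $m=3$;*

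(e) *$\mathcal U=\mathcal N_1$, the case classified in* [LPS3, Lemma 4.5].

*Proof.* Suppose first that $\mathcal U$ is not special. By Lemma 2.1, $H$ is transitive on $\mathcal P_1$ or $\mathcal U=\mathcal P_m^\pm$.

If $H$ is reducible, Lemma 2.3 gives a subspace $X^\perp$ of type $\mathrm O_{2m-1}$ or $\mathrm O_{2m-2}^-$ on whose generators $H$ is transitive. As $H^{(\infty)}$ is faithful on $X^\perp$, Theorems 5.1, 6.1 and 7.1 give (a). So let $H$ be irreducible. Then $b\le2$.

*Case $b=2$, $\sigma=1$.* By Proposition 2.5(b), $m$ is odd. By Lemma 2.6(b), $\mathcal U=\mathcal P_m^\pm$. Since $q^{m-2}+1$ divides $|\mathcal U|$, Lemma 2.6(d) gives $m=3$.

There are $q^2+1$ singular one-dimensional $K$-subspaces. Each is a totally singular line of $V$, and so lies in exactly one member of $\mathcal U$. These members form a nonempty invariant set of size less than $|\mathcal U|=(q+1)(q^2+1)$, a contradiction.

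*Case $b=2$, $\sigma\ne1$.* Here $m$ is even and $L=\mathrm{SU}_m(q)$. If $\mathcal U=\mathcal P_m^\pm$, then $m=4$ by Lemma 2.6(d). If $\mathcal U=\mathcal N_2^+$, then $q\in\{2,4\}$ by Lemma 2.6(c).

For $2\le k<m$, the form $\beta$ vanishes on some members of $\mathcal P_k$. It does not vanish on a member containing singular vectors $x,y$ for which $\beta(x,y)$ is nonzero of trace zero. So $\mathcal U\ne\mathcal P_k$.

Let $\mathcal U=\mathcal N_k$ with $3\le k\le m$, and let $t$ be the number of elliptic lines in a member of $\mathcal U$. The formula for $|\mathcal N_2^-|$ in dimension $k$ shows that $t>0$ and that $2t$ has $p$-part $q^{k-2}$. The space $V$ has
$$\frac{q^{2m-2}(q^m-1)(q^{m-1}-1)}{2(q+1)}$$
elliptic lines, of which $q^{m-1}(q^m-1)/(q+1)$ are $K$-subspaces. By transitivity and double counting, each member of $\mathcal U$ contains exactly
$$\frac{2t}{q^{m-1}(q^{m-1}-1)}$$
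of the latter. This is not an integer, as $k\le m$. Thus (b) holds.

*Case $b=1$.* Here $n=8$, and $L$ is $\mathrm{Spin}_7(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{SL}_2(q^3)$. The prime $r_4$ divides $|\mathcal P_1|=|\mathcal P_4^\pm|$, so $L=\mathrm{Spin}_7(q)$. The $r_4$-part of $|\operatorname{Aut}L|$ is that of $q^2+1$. For the sizes of $\mathcal P_2$, $\mathcal P_3$ and $\mathcal N_4^+$ it is that of $(q^2+1)^2$, so these families are excluded.

Suppose that $\mathcal U=\mathcal N_4^-$. Put $G=\overline H\,\overline\Omega$, so that $G=\overline HG_U$. By [Kl], there is a triality automorphism $\tau$ that takes $\overline L$ to the stabiliser in $\overline\Omega$ of a nonsingular point. It takes the stabiliser of $\{U,U^\perp\}$ to an extension field subgroup of type $\mathrm O_4^+(q^2)$.

Then $\overline H^\tau$ lies in $\overline\Gamma$ and fixes that point. So $(G_U)^\tau$ preserves an extension field structure and is transitive on a class of nonsingular points. The proof of Lemma 2.6(b) gives $q\in\{2,4\}$, and $V$ is small. Thus (c) holds.

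*Case $\mathcal U=\mathcal N_2^-$.* We consider the three possibilities in Theorem 2.7(b). We use the following consequence of [Ka] and [CK, Theorem I]. If $m\ge4$, a subgroup of $\Gamma\mathrm L_m(q)$ that is transitive on lines contains $\mathrm{SL}_m(q)$, unless $q=2$ and $m\le5$. For these exceptions $V$ is small.

(i) Suppose that $H$ fixes a generator $A$. The elliptic lines project onto the set of lines of $V/A\cong A^*$, so (d) holds if $m\ge4$.

If $m=3$, then $H$ is transitive on the points of $A$. By [H], the group induced on $A$ contains $\mathrm{SL}_3(q)$ or lies in $\Gamma\mathrm L_1(q^3)$. Let $N$ be the unipotent radical of the stabiliser of $A$, of order $q^3$. If the induced group lies in $\Gamma\mathrm L_1(q^3)$, or if $H\cap N=1$, then the $p$-part of $|H|$ divides $3fq^3$. As $|\mathcal U|=q^4(q^3-1)(q-1)/2$, this forces $q\le4$, and $V$ is small. So $H$ induces at least $\mathrm{SL}_3(q)$, which is irreducible on $N$. Hence $N\le H$, and (d) holds.

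(ii) Suppose that $H$ fixes a pair $\{A,B\}$ of complementary generators. Write $x=x_A+x_B$. On $U\in\mathcal U$ define $\gamma(x,y)=(x_A,y_B)$, so that $\gamma(x,x)=Q(x)$. Identify $(U,Q)$ with $\mathbb F_{q^2}$ under its norm form. Then $\gamma(x,y)=\operatorname{Tr}(\lambda xy^q)$ for some $\lambda$ of trace $1$.

The line $U$ determines $\{\lambda,\lambda^q\}$, and $H$ changes this pair only by field automorphisms. Every $\lambda$ occurs, as one sees by taking graphs of maps from a line of $A$ to $B\cong A^*$. By Lemma 2.2, $q\in\{2,4\}$. As $V$ is not small, $m\ge4$.

The stabiliser $H_A$ has one orbit on $\mathcal U$, or two orbits of equal length. Projection along $B$ maps $\mathcal U$ onto the set of lines of $A$, with fibres of constant size. The number of those lines is odd, so $H_A$ is transitive on them. Hence $H^{(\infty)}=\mathrm{SL}_m(q)$, as in (d).

(iii) Suppose that $H$ normalises $\mathrm{Spin}_7(q)$. If it contains this group, then (c) holds, so suppose not. We have $q\ge7$, and
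$$|\mathcal U|=\frac{q^6(q^4-1)(q^3-1)}{2(q+1)}.$$
By [BHRD, Tables 8.28, 8.29, 8.39 and 8.40], a core-free maximal subgroup of an almost simple group with socle $\Omega_7(q)$ has order divisible by this number only if it normalises $\Omega_6^+(q)$. So $H$ normalises a subgroup $\mathrm{SL}_4(q)$ of $\mathrm{Spin}_7(q)$. This subgroup has exactly two proper nonzero invariant subspaces, and they are complementary generators. Now (ii) gives $q\in\{2,4\}$, a contradiction. ∎

Theorem 1.1 follows from Theorems 3.1, 4.1, 5.1, 6.1, 7.1 and 8.1.

**Remark 8.2.** Suppose that $H$ is transitive on $\mathcal P_m^+\cup\mathcal P_m^-$, or on the union of the two classes $\mathcal N_k$ with $k$ odd and $n$ even. Then a subgroup of index $2$ is transitive on each part, and Theorem 6.1 or 8.1 applies to it.

For $\mathcal P_m^+\cup\mathcal P_m^-$, only Theorem 8.1(a) can occur. In (b), the generators that are $K$-subspaces form a proper invariant subset. In (c), triality would give a group that fixes a nonsingular point and is transitive on $\mathcal P_1$, which is impossible.
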